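\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title{\textsc{An exact solution of rigidity percolation\\ on random planar maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve generic bar-and-joint rigidity percolation on random planar maps, at the level of generating functions and for every bond density. The law of the number of degrees of freedom of $k$ boundary points is given by a single residue, whose ingredients do not depend on $k$ and are determined by a closed system of equations. This yields an exact expression for the mean number of floppy modes, which is the free energy of the model. To our knowledge, it is the first exact solution on a two-dimensional geometry, apart from hierarchical lattices and braced square nets. We also classify the conical solutions of the local form of our equations, together with their relevant real exponents. These suggest the value $\nu=1.162\ldots$ for the correlation length exponent on regular lattices. This last statement is a conjecture, which we do not prove.
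\end{abstract}

\tableofcontents

\section{Introduction}

Rigidity percolation is the basic model for the onset of mechanical stability in glasses, gels and fibre networks. One places the vertices of a graph at generic positions $(q_a)$ in the plane, and declares each edge open with probability $p$, independently. Open edges are bars of fixed length. A \emph{motion} is a family of velocities $(\dot q_a)$ with $(q_a-q_b)\cdot(\dot q_a-\dot q_b)=0$ for every open edge $ab$. The dimension of the space of motions is the number of \emph{floppy modes}. It depends only on the open subgraph, through Laman's counting condition \cite{Laman,LY}, and it plays the role of a free energy \cite{DJTM}.

Rigidity is much less local than connectivity, since removing one bar can break a rigid cluster into arbitrarily many pieces. Simulations indicate that the planar model has a continuous transition in its own universality class \cite{JT,MD,JN,Lu}, and that it is conformally invariant at criticality \cite{JB}. Qualitative theorems are known on the triangular lattice \cite{Holroyd}. Exact results have been obtained on Bethe lattices and Erd\H{o}s--R\'enyi graphs \cite{DJTM,KMT,Peled}, on hierarchical lattices \cite{Barre,ST}, and for the undiluted square lattice with random braces \cite{EM}. None of these is believed to have the generic planar critical behaviour. The lack of an analytic prediction for the planar exponents was pointed out in \cite{Barre}, and the lack of an exact solution is recorded again in the recent work \cite{Lu}.

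For models such as ordinary percolation \cite{Kazakov}, a successful approach is to replace the lattice by a random planar map. The KPZ relation \cite{KPZ,Duplantier} then translates exponents on the map into predictions for the lattice. We show here that rigidity percolation is solvable on random planar maps.

A \textbf{$k$-pinned map} is a connected planar map with a distinguished loopless vertex $o$ of degree $k$. The edges at $o$ are called \emph{legs} and are numbered $1,\dots,k$ in cyclic order. The other vertices are \emph{joints} and the other edges are \emph{bonds}. Loops and multiple bonds are allowed. We perform rigidity percolation on the bonds. The legs only mark the joints that we observe: we let $\rho$ be the dimension of the space of motions after restriction to the neighbours of $o$. For $w>0$, define
\[
Z_k(z)=\sum_{k\text{-pinned maps}}t^{\#\mathrm{bonds}}\,w^{\#\mathrm{joints}}\;\Eb[z^{\rho}],\qquad Z_0=1 .
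\]
The only input to our solution is the classical series $G(u)$, which counts rooted planar maps by edges ($t$), vertices ($w$) and degree of the root face ($u$). It is algebraic and is determined by Tutte's equation \cite{Tutte},
\[
G(u)=w+tu^2G(u)^2+tu\,\frac{uG(u)-G(1)}{u-1}.
\]
From now on we set
\[
u=\frac1{1-y},\qquad m(y)=\frac1y+uG(u).
\]
Given polynomials $X,Y$ in $z$ with coefficients in $\R((y))[[t]]$, write
\[
J_k(z)=\frac1{k+1}\Res\big(X^{k+1}Y'\big),
\]
where $\Res$ extracts the coefficient of $y^{-1}$ and the prime is $\partial/\partial y$.

\begin{Thm}[Main result: exact solution]\label{thm:main}
Let $p\in[0,1]$ and $w>0$. There exist $X=X_0+X_1z+X_2z^2$ and $Y=Y_0+Y_1z$ such that:
\begin{enumerate}
\item[(i)] at $t=0$, we have $X=1/y+wz^2u$ and $Y=y$;
\item[(ii)] at $z=1$, we have $X=m$ and $Y=y+(1-p)tm$;
\item[(iii)] $\deg J_k\le 2k$ for all $k\ge0$, and $J_k\equiv w^{1-k}G(1)^kz^2 \pmod{z^3}$ for all $k\ge1$.
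\end{enumerate}
The pair is unique up to adding $c(t)(1-z)$ to $Y$, with $c\in t\R[[t]]$. It satisfies
\[
Z_k(z)=\frac1{k+1}\Res\big(X^{k+1}Y'\big)\qquad\text{for all }k\ge0.
\]
\end{Thm}

A priori $J_k$ has degree $2k+3$. Condition (iii) prescribes only its three highest and three lowest coefficients, and none of the conditions refers to rigidity. They nevertheless force all the other coefficients to count maps according to $\rho$. For example, when $w=p=1$,
\[
X=\frac1y+z^2u+t\Big((z-1)\frac uy+z^2(u^2+u^3)\Big)+O(t^2),\qquad Y=y+t(1-z)u+O(t^2),
\]
which gives $Z_2=z^2+z^4+t(4z^2+z^3+4z^4)+O(t^2)$.

The case $k=2$ determines the free energy.

\begin{Cor}[Mean number of floppy modes]\label{cor:floppy}
Sample a rooted planar map with $n\ge1$ edges, with probability proportional to $w^{N}$, where $N$ is its number of vertices. At bond density $p_0$, the expected number of floppy modes is
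\[
2\,\Eb[N]-\frac{n}{3\,[t^n]G(1)}\int_0^{p_0}[t^{n-1}z^4]\Res\big(X^3Y'\big)\,\mathrm dp .
\]
This quantity, and the polynomial $[t^n]Z_k(z)$, can be computed with a number of arithmetic operations that is polynomial in $n$ and $k$.
\end{Cor}

The equations of Theorem~\ref{thm:main} have a local form which makes sense for homogeneous functions. In Section~\ref{sec:cone} we define its \emph{conical solutions}, which have a half-angle $h\in(0,\pi/2)$. We also define their \emph{modes}, which are first-order deformations with an exponent $\sigma$. The modes with $3/2<\sigma<5/2$ are the candidates for describing a small change of $p$.

\begin{Thm}[Conical solutions and their relevant exponent]\label{thm:cone}
A conical solution of half-angle $h$ exists if and only if $\cos h=1/6$. It has a mode of exponent $\sigma\in(3/2,5/2]$ if and only if $\sigma=\sigma_*$, the unique root in this interval of
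\begin{equation}\label{eq:root}
648\sin(\sigma h)\cos^2(\sigma h)-35\,\sigma^2\sin(\sigma h)+17\sqrt{35}\,\sigma\cos(\sigma h)=0 .
\end{equation}
Moreover, $1.915<\sigma_*<1.916$.
\end{Thm}

\begin{Conj}[Correlation length exponent]\label{conj}
On maps with $n$ edges, the rigidity transition has a critical window of width $n^{-(5-2\sigma_*)/4+o(1)}$. On regular planar lattices, the generic correlation length exponent is
\[
\nu=\frac{12}{25-4\sigma_*^2}=1.162\ldots
\]
\end{Conj}

We stress what is left open. Theorem~\ref{thm:main} is exact at every finite size, but we do not extract asymptotics from it. In particular, we neither locate the transition nor prove that the solution is asymptotically conical there. Published estimates of $\nu$ include $1.21(6)$ \cite{JT}, $1.16(3)$ \cite{MD}, $1.1694(8)$ \cite{JN} and $1.176(4)$ \cite{Lu}. The last two exceed our value by about $0.6\%$ and $1.2\%$, which is more than their quoted errors.

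Section~\ref{sec:prelim} translates the problem into a count on bipartite maps and outlines the proof. Section~\ref{sec:reduce} reduces this count to a minimisation over a single set. Section~\ref{sec:explore} treats the reduced problem by exploring the legs one at a time. Theorem~\ref{thm:main} and Corollary~\ref{cor:floppy} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:cone} in Section~\ref{sec:cone}.

\paragraph{Notation.} Series in $t$ are formal, and $[t^n]$ extracts a coefficient. We write $\R((y))$ for the Laurent series with finitely many negative powers. Sans-serif letters denote operators, and $[\op A,\op B]=\op{AB}-\op{BA}$. We often omit the braces around singletons.

\section{Background and first observations}\label{sec:prelim}

\subsection{Counting pinned maps}

At $z=1$ the bars play no role. The following is the planar relation between full and connected generating functions \cite{BIPZ}.

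\begin{lemma}[Inverse of the resolvent]\label{lem:m}
The series $W(x)=\sum_{k\ge0}Z_k(1)x^{-k-1}$ satisfies $W(m(y))=y$.
\end{lemma}

\begin{proof}
For $d\ge1$, let $\kappa_d$ count the $d$-pinned maps that remain connected when $o$ is removed. The first leg roots the remaining map. If its root face has degree $j$, the other legs are distributed among $j+1$ slots. Hence $\sum_d\kappa_dy^{d-1}=uG(u)$.

In a general pinned map, suppose that the component reached by the first leg receives $d$ legs. Each of the $d$ gaps between these legs contains an arbitrary pinned map. Thus $xW=1+\sum_d\kappa_dW^d$, which says that $m(W(x))=x$. So $m$ and $W$ are inverse to each other.
\end{proof}

\subsection{Linkages and dense sets}

A \textbf{linkage} is a connected bipartite planar map. Its two classes of vertices are called \emph{joints} and \emph{bodies}, and its edges are called \emph{pins}. One body $o$ is distinguished, and its pins, the legs, are numbered $1,\dots,k$ in cyclic order. The set of other bodies is denoted by $B$. Each $v\in B$ has a \emph{capacity} $c(v)\in\{0,1,2,3,\infty\}$. For a set $S$ of bodies, $N(S)$ is the set of adjacent joints, and $\Gamma(S)$ is the graph formed by $S$, $N(S)$ and the pins of $S$.

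Fix a \emph{level} $b\in\{0,1,2,3\}$. Assume that all capacities are at least $b$, and put $c(o)=b$. For non-empty $S$, define
\[
f_b(S)=b-2|N(S)|+\sum_{v\in S}\big(2\deg v-c(v)\big).
\]
A \emph{family} is a collection, possibly empty, of disjoint non-empty sets of bodies. Its \emph{value} is the sum of $f_b$ over its members. The \emph{excess} $e_b(S)$ is the largest value of a family of subsets of $S$. Bodies of infinite capacity never occur in an optimal family. Finally, set
\[
\rho_b=2k-e_b(B\cup o)+e_b(B).
\]

Since $|N(\cdot)|$ is submodular, $f_b$ is supermodular on intersecting pairs. For disjoint sets,
\begin{equation}\label{eq:union}
f_b(S\cup T)=f_b(S)+f_b(T)+2|N(S)\cap N(T)|-b .
\end{equation}
We say that two disjoint sets \emph{touch} if they share at least one joint when $b\le2$, and at least two joints when $b=3$. By \eqref{eq:union}, the value of a family does not decrease if we merge two members that touch. Nor does it decrease if we split a member into two parts that do not touch.

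A non-empty set $S$ is \textbf{dense} if $\Gamma(S)$ is connected and $e_b(S)=f_b(S)$. Any single body of capacity $b$ is dense. The maximal dense subsets of $B$ are called \textbf{clusters}.

\begin{lemma}[Properties of dense sets]\label{lem:dense}
\leavevmode
\begin{enumerate}
\item[(a)] Let $S$ be dense. In any family, replace the members that meet $S$ (if any) by their union with $S$. This does not decrease the value.
\item[(b)] If two dense sets intersect or touch, their union is dense.
\item[(c)] A dense set cannot be split into two non-empty parts that do not touch.
\item[(d)] If $f_b(S)\ge0$ for some non-empty $S\subset B$, then $e_b(B)$ is attained by a non-empty family of dense sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_r$ be the members that meet $S$. Repeated use of supermodularity gives
\[
f_b(S\cup T_1\cup\dots\cup T_r)\ge\sum_if_b(T_i)+\Big(f_b(S)-\sum_if_b(S\cap T_i)\Big).
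\]
The bracket is non-negative because $S$ is dense, which proves (a).

For (b), let $S$ and $T$ be the two sets. Take any family in $S\cup T$ and apply (a) with $S$ and then with $T$. The result is $\{S\cup T\}$ or $\{S,T\}$. In the second case $S$ and $T$ touch, so we can merge them.

Item (c) follows from connectedness if $b\le2$, and from \eqref{eq:union} if $b=3$. For (d), take a non-empty optimal family and split its members into connected components. The family remains optimal, so all its members are dense.
\end{proof}

\subsection{From frameworks to linkages}

We turn a pinned map into a linkage by placing a body of degree two in the middle of each bond. Its capacity is $3$ if the bond is open, and $\infty$ otherwise.

Let $r(H)$ be the rank of the linear constraints imposed by a set $H$ of bars. We use the theorem of Lov\'asz and Yemini \cite{LY}: if $H$ has no loops, then $r(H)$ is the minimum of $\sum_i(2|N(H_i)|-3)$ over the partitions of $H$ into non-empty sets $H_i$. A single bar has $f_3=0$ unless it is a loop. A loop has $f_3=2$ and touches nothing. It follows that
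\begin{equation}\label{eq:LY}
e_3(H)=|H|-r(H)+\#\{\text{loops of }H\}.
\end{equation}

\begin{Prop}[Boundary degrees of freedom]\label{prop:dict}
For every pinned map and every set of open bonds, $\rho=\rho_3$.
\end{Prop}

\begin{proof}
We may assume that $k\ge1$. Let $H$ be the set of bars and $j=|N(o)|$. If $j=1$, then $o$ touches nothing and $f_3(o)=2k-2$, so $\rho_3=2=\rho$.

If $j\ge2$, add a set $K$ of $2j-3$ new bars forming a minimally rigid graph on $N(o)$. (Neither Lemma~\ref{lem:dense} nor \eqref{eq:LY} uses planarity.) Both $K$ and $\{o\}$ are dense, and $f_3(S\cup o)=f_3(S\cup K)+2(k-j)$ for all $S\subset H$. By Lemma~\ref{lem:dense}(a),
\[
e_3(H\cup o)=e_3(H\cup K)+2(k-j).
\]
Then \eqref{eq:LY} gives $\rho_3=3+r(H\cup K)-r(H)$. The motions of $H\cup K$ are the motions of $H$ whose restriction to $N(o)$ lies in the three-dimensional space of infinitesimal isometries. Hence $r(H\cup K)-r(H)=\rho-3$.
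\end{proof}

\subsection{Outline of the proof}

The difficulty with $\rho_3$ is that it involves an optimisation over families. At level $0$, a single set suffices. Our first step lowers the level from $3$ to $0$, at the price of adding bodies with signed weights. We do so by collapsing clusters, as in Moukarzel's algorithm \cite{Moukarzel}. The bookkeeping resembles the gasket decomposition \cite{BBG}. The idea of cancelling unwanted substructures by auxiliary weights is taken from the enumeration of irreducible maps \cite{BG}.

At level $0$ we reveal the legs in order, and record how many new degrees of freedom each one sees. A root-edge decomposition then encodes this word by operators on polynomials in one variable. These operators combine into a pair $\op X(z),\op Y(z)$ whose commutator has rank one. A trace formula turns this fact into the residue of Theorem~\ref{thm:main}. Toeplitz operators and traces of commutators were used in a similar way by Voiculescu \cite{Voiculescu} for free convolution.

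We never compute the signed weights. Only the shape of the resulting formula is needed, because the obvious constraints on $\rho$ then determine $X$ and $Y$.

\section{From Laman's count to level zero}\label{sec:reduce}

\subsection{Collapsing a dense set}

Fix a level $b$, a linkage $\Lambda$ and a dense set $S\subset B$. The \emph{outer face} of $\Gamma(S)$ is the face containing $o$. Let $O=O(S)$ be the set of bodies in this face, and $I=I(S)$ the set of bodies in the other faces. Let $d$ be the number of corners of the outer face that lie at joints.

We cut $\Lambda$ into two parts. The inner part is $\Lambda^{\rm in}=\Gamma(S\cup I)$. To obtain $\Lambda^{\rm out}$, keep the contents of the outer face and give each of the $d$ corners its own copy of its joint. Then pin these $d$ copies to a new body $s$ of capacity $b$. A joint has several copies only if it is a cut vertex of $\Gamma(S)$. By Lemma~\ref{lem:dense}(c), this never happens when $b=3$.

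\begin{lemma}[Additivity]\label{lem:add}
For $O'\subset O$, $I'\subset I$ and $F\in\{f_b,e_b\}$,
\begin{equation}\label{eq:add}
F(O'\cup S\cup I')=F^{\rm out}(O'\cup s)+F^{\rm in}(S\cup I').
\end{equation}
In particular, $\rho_b(\Lambda)=\rho_b(\Lambda^{\rm out})$. The set $S$ is a cluster of $\Lambda$ if and only if it is a cluster of $\Lambda^{\rm in}$ and $\{s\}$ is a cluster of $\Lambda^{\rm out}$. In that case, the other clusters of $\Lambda$ are exactly the other clusters of the two parts.
\end{lemma}

\begin{proof}
Every joint shared by $O$ and $I$ lies in $N(S)$. Therefore $f_b(O'\cup S\cup I')-f_b(S\cup I')$ and $f_b^{\rm out}(O'\cup s)$ are both equal to
\[
\sum_{v\in O'}(2\deg v-c(v))-2|N(O')\setminus N(S)| .
\]
This is \eqref{eq:add} for $f_b$.

Now take an optimal family in $O'\cup S\cup I'$. By Lemma~\ref{lem:dense}(a), we may assume that one member contains $S$. After further merging, no other member touches $S$. For such a member $T$, the parts $T\cap O$ and $T\cap I$ do not touch each other, so we may separate them. The same normalisation applies in $\Lambda^{\rm in}$, and in $\Lambda^{\rm out}$ with $s$ in place of $S$.

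A subset of $O$ touches $S$ if and only if it touches $s$. If it does not, then none of its joints has been split, and $f_b$ takes the same value on it in $\Lambda$ and in $\Lambda^{\rm out}$. So normalised families of $\Lambda$ correspond to pairs of normalised families of the two parts, and the values add. This is \eqref{eq:add} for $e_b$. Taking $I'=I$, and $O'=O$ or $O\setminus o$, gives the claim on $\rho_b$.

Since $f_b\le e_b$, it also follows that $O'\cup S\cup I'$ is dense if and only if $O'\cup s$ and $S\cup I'$ are both dense. This gives the criterion for $S$ to be a cluster. If $S$ is a cluster, then by Lemma~\ref{lem:dense}(b,c) a dense subset of $B\setminus S$ does not touch $S$ and lies in $O$ or in $I$. In the two parts, dense sets disjoint from $S$ or $s$ likewise do not touch them. These dense sets are therefore the same before and after cutting.
\end{proof}

\subsection{Decomposition along clusters}

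We now assign weights to linkages. Joints have weight $w$. Bodies of infinite capacity have weight $(1-p)t$ if their degree is two, and $0$ otherwise. A body of capacity $c\le3$ and degree $d\ge1$ has weight $g_{c,d}\in\R[[t]]$. The weights are \emph{admissible} if $[t^n]g_{c,d}=0$ whenever $2n<d$. This ensures that each coefficient of the series below is a finite sum. We consider three classes:
\begin{itemize}
\item $\mathcal A_b$, the linkages whose capacities are all at least $b$;
\item $\mathcal I_b$, the linkages in $\mathcal A_b$ with $e_b(B)=0$;
\item $\mathcal S_b$, the linkages in $\mathcal A_b$ in which every cluster is a single body of capacity $b$ whose pins go to distinct joints.
\end{itemize}
Such a body has $f_b=0$, so $\mathcal S_b\subset\mathcal I_b$ by Lemma~\ref{lem:dense}(d). For each of these classes $\mathcal C_b$, let $Z_k[\mathcal C_b;g]$ be the weighted sum of $z^{\rho_b}$ over its linkages with $k$ legs.

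A \textbf{filling} of degree $d$ is a connected bipartite plane map of joints and bodies, with capacities at least $b$, such that:
\begin{itemize}
\item its outer face has $d$ corners at joints, one of which is marked;
\item all bodies on the outer face belong to one cluster.
\end{itemize}
Its weight is $w^{-d}$ times the product of the weights of its vertices. Let $\Phi_{b,d}(g)$ be the total weight of the fillings of degree $d$, and $\Psi_{b,d}(g)$ the total weight of those with excess zero. We write $\Phi_b(g)$ for the weights obtained from $g$ by replacing every $g_{b,d}$ with $\Phi_{b,d}(g)$, and similarly $\Psi_b(g)$.

\begin{Prop}[Substitution]\label{prop:subst}
For admissible weights,
\[
Z_k[\mathcal A_b;g]=Z_k[\mathcal S_b;\Phi_b(g)]\qquad\text{and}\qquad Z_k[\mathcal I_b;g]=Z_k[\mathcal S_b;\Psi_b(g)].
\]
\end{Prop}

\begin{proof}
Let $S\ne S'$ be clusters. By Lemma~\ref{lem:add}, $S'$ is contained in $I(S)$ or in $O(S)$.

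Suppose that $S'\subset I(S)$. The outer face of $\Gamma(S)$ then misses $\Gamma(S')$. So this face, and the bodies on its boundary, lie in the outer face of $\Gamma(S')$. Hence $S\cup O(S)\subset O(S')$, and $I(S')\subsetneq I(S)$.

Call a cluster \emph{outermost} if it is contained in no $I(S)$. If $S$ and $S'$ are both outermost, each inner face of $\Gamma(S)$ misses $\Gamma(S')$ and has a body of $S\subset O(S')$ on its boundary. Hence $I(S)\subset O(S')$. Thus the sets $S\cup I(S)$, for $S$ outermost, are disjoint and contain all the clusters.

Collapse the outermost clusters one after another. By Lemma~\ref{lem:add}, we obtain a linkage in $\mathcal S_b$ with the same $\rho_b$, together with one filling for each of its bodies of capacity $b$. Linkages have no non-trivial automorphisms, so the marked corners can be fixed by choosing once and for all a pin at each body of each linkage.

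Conversely, start from a linkage in $\mathcal S_b$. Replace each body of capacity $b$ by any filling of the same degree, identifying its joints with the joints at the successive outer corners of the filling. By Lemma~\ref{lem:add} again, the outermost clusters of the result are the outer clusters of the fillings. So the two operations are inverse to each other, and they respect the weights.

Finally, by \eqref{eq:add}, $e_b(B)$ is the sum of the excesses of the fillings. This gives the second identity.
\end{proof}

\begin{lemma}[Inversion]\label{lem:inv}
The maps $\Phi_b$ and $\Psi_b$ are bijections of the set of admissible weights.
\end{lemma}

\begin{proof}
A filling has as many pins as it has corners at joints, hence at least $d$ pins. So admissibility is preserved. A filling with exactly $d$ pins has a single face and is a tree. It is then either the star of weight $g_{b,d}$, or all its bodies have degree less than $d$.

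Thus $[t^n](\Phi_{b,d}(g)-g_{b,d})$ is a polynomial in the coefficients $[t^{n'}]g_{c,d'}$ for which $(2n'-d',d')$ is lexicographically smaller than $(2n-d,d)$. We can solve for the $g_{b,d}$ by induction in this order. The same argument applies to $\Psi_b$.
\end{proof}

\begin{Prop}[Reduction to level zero]\label{prop:zero}
There are admissible weights $g$ such that $Z_k(z)=Z_k[\mathcal A_0;g]$ for all $k$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:subst} and Lemma~\ref{lem:inv}, the classes $\mathcal A_b$, $\mathcal S_b$ and $\mathcal I_b$ produce the same sequences of partition functions as $g$ ranges over the admissible weights. By Proposition~\ref{prop:dict}, $(Z_k)_{k\ge0}$ is such a sequence at level $3$. It therefore suffices to show, for $b\le2$, that
\[
Z_k[\mathcal I_{b+1};g]=Z_k[\mathcal S_b;g]\qquad\text{when }g_{b,d}=0\text{ for all }d .
\]
The right-hand side counts the linkages that have no cluster at level $b$. By Lemma~\ref{lem:dense}(d), these are the linkages with $f_b\le-1$ on all non-empty subsets of $B$. Since $f_{b+1}=f_b+1$ on these subsets, they form exactly the class $\mathcal I_{b+1}$. On this class, $\rho_b$ and $\rho_{b+1}$ are both equal to $2k-\max_{S\ni o}f_b(S)$, because $f_b(S)$ does not depend on the level when $o\in S$.
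\end{proof}

\section{Exploration along the boundary}\label{sec:explore}

From now on, $g$ denotes the weights of Proposition~\ref{prop:zero}, and linkages range over $\mathcal A_0$.

\subsection{The word of a linkage}

For a set $U$ of joints, let
\[
\Delta(U)=\min_{S\subset B}\Big\{2|N(S)\cup U|+\sum_{v\in S}\big(c(v)-2\deg v\big)\Big\},
\]
where $S$ may be empty. At level $0$, merging two members of a family never decreases its value. Hence $e_0(B)=-\Delta(\emptyset)$ and $e_0(B\cup o)=2k-\Delta(N(o))$, so that
\[
\rho_0=\Delta(N(o))-\Delta(\emptyset).
\]
The function $\Delta$ is non-decreasing. It is also submodular, as a partial minimum of a submodular function of $(S,U)$.

Let $U_i$ be the set of joints reached by the first $i$ legs. The \emph{gain} of leg $i$ is
\[
\gamma_i=\Delta(U_i)-\Delta(U_{i-1})\in\{0,1,2\}.
\]
The \textbf{word} of the linkage is $x_{\gamma_1}\cdots x_{\gamma_k}$, in three non-commuting letters. Let $\varphi(a)$ be the total weight of the linkages with word $a$, and extend $\varphi$ linearly. Put
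\[
x(z)=x_0+zx_1+z^2x_2,\qquad x=x(1).
\]
Then $Z_k(z)=\varphi(x(z)^k)$. We also need the series
\[
V(z)=\sum_{c\le3,\;d\ge1}g_{c,d}\,z^{c-2d}\,x(z)^{d-1}=\sum_{\ell\le1}V_\ell\, z^\ell .
\]
Finally, we define three operators on $\R[x][[t]]$:
\[
\op Mx^j=x^{j+1},\qquad \op Dx^j=\sum_{r=0}^{j-1}Z_r(1)\,x^{j-1-r},\qquad \op Px^j=Z_j(1).
\]
They satisfy $[\op D,\op M]=\op P$, and $\op P$ has rank one.

\begin{Prop}[One step of the exploration]\label{prop:tutte}
For every word $a$ and every polynomial $P$ in $x$, the series $\varphi(a\,x(z)P)$ has the same coefficients of $z$ and $z^2$ as
\begin{equation}\label{eq:tutte}
wz^2\varphi(aP)+\varphi\big(a\,x(z)\,\op DP\big)+\varphi\Big(a\,x(z)\big[(1-p)tx+V(z)+(1-z)V_1\big]P\Big).
\end{equation}
\end{Prop}

\begin{proof}
Take $P=x^j$ and let $a$ have length $i-1$. We count the linkages with $k=i+j$ legs whose word starts with $a$ and in which leg $i$ has a given positive gain. The later gains are summed over.

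Let $q$ be the joint of leg $i$. Follow the face that contains the corner of $o$ just after leg $i$. Its boundary runs along this leg to $q$ and continues along a pin $\pi$. If $\pi$ is an earlier leg, then $\gamma_i=0$. Three cases remain.

\medskip\noindent\textbf{Case 1: $\pi$ is leg $i$ itself.} Then $q$ has degree one and $\gamma_i=2$. Deleting $q$ gives the first term of \eqref{eq:tutte}.

\medskip\noindent\textbf{Case 2: $\pi$ is leg $i+r+1$, with $0\le r<j$.} The two legs enclose an arbitrary linkage with $r$ legs, which meets the rest only at $o$. Deleting it together with $\pi$ leaves the first $i$ gains unchanged. This gives the second term.

\medskip\noindent\textbf{Case 3: $\pi$ leads to a body $v\ne o$, of capacity $c$ and degree $d$.} Merge $v$ with $o$ across the face, and delete $\pi$, which is now parallel to leg $i$. The other pins of $v$ become legs $i+1,\dots,i+d-1$. For fixed $c$ and $d$, this is a bijection onto the linkages with $k+d-1$ legs.

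If $c=\infty$, then $d=2$ and the first $i$ gains are unchanged. This gives the term with $(1-p)tx$. Otherwise, let $\widetilde\Delta$ be the function $\Delta$ of the new linkage. Distinguishing whether $v\in S$, we get
\begin{equation}\label{eq:min}
\Delta(U)=\widetilde\Delta(U)+\min\big\{0,\ \widetilde\Delta(U\cup N(v))-\widetilde\Delta(U)+c-2d\big\}.
\end{equation}
In the new linkage, let $\gamma$ be the gain of leg $i$. Let $\ell$ be $c-2d$ plus the total gain of the next $d-1$ legs. Then \eqref{eq:min} shows that the original gain is
\[
\gamma_i=\gamma+\min\{0,\ell\}-\min\{0,\gamma+\ell\}=\max\big\{0,\ \gamma+\min\{0,\ell\}\big\}.
\]
If $\gamma_i>0$, then $\gamma+\ell>0$, so the minimum in \eqref{eq:min} vanishes for $U=U_{i-1}$. Since $\widetilde\Delta$ is non-decreasing and submodular, it then vanishes for all $U\subset U_{i-1}$. The first $i-1$ gains are therefore the same in the two linkages. Since
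\[
\sum_\ell V_\ell\, z^{\min\{0,\ell\}}=V(z)+(1-z)V_1,
\]
we obtain the remaining terms of \eqref{eq:tutte}.
\end{proof}

\subsection{Operators with a rank-one commutator}

We define operators $\op X_0,\op X_1,\op X_2$ on $\R[x][[t]]$ by
\begin{equation}\label{eq:ops}
\begin{gathered}
\op X_2=w\op R,\qquad \op X_1=\op X_2\op V_{-1}\op R,\qquad \op X_0=\op M-\op X_1-\op X_2,\\
\op R=\big(1-\op D-(1-p)t\op M-\op V_1-\op V_0\big)^{-1},
\end{gathered}
\end{equation}
where $\op V_\ell$ is $V_\ell$ with each letter $x_\gamma$ replaced by $\op X_\gamma$. The operator $1-\op D$ is invertible because $\op D$ lowers degrees, and $\op V_\ell=O(t)$. So \eqref{eq:ops} determines the operators order by order in $t$. Put $\op V=\sum_\ell\op V_\ell z^\ell$ and
\[
\op X=\op X_0+z\op X_1+z^2\op X_2,\qquad \op Y=\op D+(1-p)t\op M+(1-z)\op V_1 .
\]

\begin{Prop}[Operator representation]\label{prop:ops}
For all $k\ge0$, we have $Z_k(z)=\tr(\op X^k\op P)$. Moreover, $[\op Y,\op X]=\op P$.
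\end{Prop}

\begin{proof}
Consider the errors $E_\gamma(a,P)=\varphi(a\,x_\gamma P)-\varphi(a\cdot\op X_\gamma P)$. Suppose that they all vanish modulo $t^n$. In the last term of \eqref{eq:tutte}, which carries a factor $t$, we may then replace the letters after $a$ by operators, from right to left, modulo $t^{n+1}$. On the other hand, the first two equations of \eqref{eq:ops} say precisely that
\begin{equation}\label{eq:key}
\op X=wz^2+\op X(\op Y+\op V)+O(1),
\end{equation}
where $O(1)$ stands for a series without positive powers of $z$. Comparing with \eqref{eq:tutte}, we find
\[
E_\gamma(a,P)\equiv E_\gamma(a,\op DP)\pmod{t^{n+1}}\qquad\text{for }\gamma=1,2.
\]
Iterating until $P$ is annihilated shows that $E_1$ and $E_2$ vanish modulo $t^{n+1}$. So does $E_0=-E_1-E_2$. By induction all the errors vanish, and $Z_k(z)=\varphi(\op X^k1)=\tr(\op X^k\op P)$.

Next, $\op K=1-\op Y-\op V$ is a power series in $1/z$ with invertible constant term $\op R^{-1}$. By \eqref{eq:key}, $\op{XK}=wz^2+O(1)$. Conjugating by $\op K$ gives $\op{KX}=wz^2+O(1)$. Since $\op V$ commutes with $\op X$, we obtain
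\[
[\op Y,\op X]=[\op X,\op K]=O(1).
\]
But $[\op Y,\op X]$ is a polynomial in $z$, so it is constant. Its value at $z=1$ is $[\op D,\op M]=\op P$.
\end{proof}

\section{Exact expression of the partition function}\label{sec:proof}

\subsection{The trace formula}

Write $m=1/y+\sum_{d\ge1}\kappa_dy^{d-1}$. Define monic polynomials by $P_0=1$, $P_n=0$ for $n<0$, and
\[
xP_n=P_{n+1}+\sum_{d\ge1}\kappa_dP_{n+1-d}\qquad(n\ge0).
\]
Equivalently, $\sum_nP_ny^{n+1}=1/(m(y)-x)$. The definition of $\op D$ and Lemma~\ref{lem:m} give
\[
\op D\frac1{m-x}=\frac{W(m)}{m-x}=\frac y{m-x},\qquad\text{that is,}\qquad \op DP_n=P_{n-1}.
\]
We write all operators as matrices in the basis $(P_n)_{n\ge0}$, and expand these matrices in $t$. For $F=\sum_iF_iy^i\in\R((y))$, define the Toeplitz operator $\op T(F)P_n=\sum_iF_iP_{n-i}$. Then $\op D=\op T(y)$ and $\op M=\op T(m)$.

We say that an operator has \emph{symbol} $F$ if it differs from $\op T(F)$ by an operator of finite rank. The next lemma is classical \cite{Tate,HH}, and we recall the short proof.

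\begin{lemma}[Trace of a commutator]\label{lem:trace}
If $\op F$ and $\op H$ have symbols $F$ and $H$, then $\op{FH}$ has symbol $FH$, and $\tr[\op F,\op H]=\Res(HF')$.
\end{lemma}

\begin{proof}
We have $\op T(y^i)\op T(y^j)=\op T(y^{i+j})$ unless $i<0<j$. In that case the difference takes values in the span of $P_0,\dots,P_{-i-1}$. This proves the first claim.

Perturbations of finite rank do not change the trace of a commutator, so it remains to consider monomials. Those whose exponents have the same sign commute. For $i,r>0$, the commutator $[\op T(y^i),\op T(y^{-r})]$ maps $P_n$ to $P_{n+r-i}$ if $n<i$, and to $0$ otherwise. Its trace is $i$ if $i=r$, and $0$ if not. This equals $\Res(y^{-r}(y^i)')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Step 1: Existence and the residue formula.}
We have $(1-\op D)^{-1}=\op T(u)$. By \eqref{eq:ops} and induction, each coefficient in $t$ of $\op X$ and $\op Y$ therefore has a symbol. Let $X$ and $Y$ be the resulting series. They satisfy \eqref{eq:ops} with $y$ and $m$ in place of $\op D$ and $\op M$, which gives (i) and (ii). By Proposition~\ref{prop:ops} and Lemma~\ref{lem:trace},
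\[
\Res(X^{k+1}Y')=\tr[\op Y,\op X^{k+1}]=\sum_{i=0}^k\tr(\op X^i\op P\op X^{k-i})=(k+1)Z_k(z).
\]
Thus $J_k=Z_k$.

It remains to check (iii). Clearly $\rho\le2k$. For $k\ge1$, we have $\rho=2$ if all the legs go to the same joint, and $\rho\ge3$ otherwise. In the first case, each of the $k$ gaps between the legs contains an arbitrary rooted map attached at that joint. The total weight of this case is $w(G(1)/w)^k$, as required.

\paragraph{Step 2: The linearised equations.}
Consider two solutions that agree modulo $t^n$, with $n\ge1$. By (ii), their differences at order $t^n$ have the form
\[
\delta X=(1-z)A,\qquad \delta Y=(1-z)C,
\]
where $A$ has degree at most one in $z$ and $C$ does not depend on $z$. Let $X_*=1/y+wz^2u$. Since a derivative has no residue, (i) gives
\[
\delta J_k=(1-z)\Res(X_*^k\,\omega),\qquad\text{where}\quad \omega=A-CX_*'=\omega_0+\omega_1z+\omega_2z^2 .
\]
By (iii), the polynomial $\Res(X_*^k\omega)$ has degree less than $2k$ and is divisible by $z^3$. This holds for all $k\ge0$. Its coefficients of $z^0,z^1,z^2$ and of $z^{2k+2},z^{2k+1},z^{2k}$ give, respectively,
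\begin{align}
\Res(y^{-k}\omega_0)=\Res(y^{-k}\omega_1)&=\Res\big(y^{-k}\omega_2+kwy^{1-k}u\,\omega_0\big)=0,\label{eq:low}\\
\Res(u^k\omega_2)=\Res(u^k\omega_1)&=\Res\big(wu^k\omega_0+ku^{k-1}y^{-1}\omega_2\big)=0.\label{eq:high}
\end{align}

\paragraph{Step 3: Uniqueness.}
These equations are satisfied by $\omega=X_*'=-y^{-2}+wz^2u^2$. After subtracting a constant multiple of this solution, we may assume that $[y^0]\omega_2=0$.

Since $u-1=y+O(y^2)$, a Laurent series $F$ with $\Res(u^kF)=0$ for all $k\ge0$ has no pole. By \eqref{eq:high}, $\omega_2$ and $\omega_1$ have no pole. Then $\omega_2/y$ has no pole, and so neither has $\omega_0$. Now \eqref{eq:low} gives $\omega_0=\omega_1=0$, and then $\omega_2=0$.

Hence the original $A-CX_*'$ is a constant multiple of $X_*'$. The coefficient of $z^2$ shows that $C$ is a constant, and then $A=0$. Subtracting $Ct^n(1-z)$ from one of the two series $Y$ preserves (i)--(iii), and makes the solutions agree modulo $t^{n+1}$. The theorem follows by induction. \qed

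\subsection{Proof of Corollary \ref{cor:floppy}}

The number of floppy modes is $2N-r(H)$, where $H$ is the set of open edges. By Russo's formula,
\[
\frac{\mathrm d}{\mathrm dp}\Eb[r(H)]=\Eb\Big[\sum_e\big(r(H\cup e)-r(H\setminus e)\big)\Big].
\]
By invariance under re-rooting, this is $n$ times the probability that the root edge is independent of the other bars. Placing $o$ in the middle of the root edge is a bijection onto the $2$-pinned maps with $n-1$ bonds. The root edge is independent exactly when $\rho=4$. The formula now follows from Theorem~\ref{thm:main}.

For the complexity bound, note that $u/y=u+1/y$. The polynomials of degree at most $D$ in $u$ and $1/y$ are therefore spanned by the $u^i$ and $y^{-i}$ with $0\le i\le D$. In this sense $[t^n]m$ has degree at most $2n+1$. By admissibility and induction in \eqref{eq:ops}, for $n\ge1$ the coefficient of $t^n$ has degree at most $2n-1$ in the symbols of the $\op V_\ell$, and at most $2n+1$ in $X$ and $Y$.

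Given the lower orders, conditions (ii) and (iii) at order $t^n$ are thus linear equations in $O(n)$ unknowns. In Step 3 above, $\omega$ now has degree at most $2n+3$, so only the equations with $k\le2n+4$ are needed. Each order is obtained by solving one linear system of size $O(n)$, whose entries can be computed in polynomial time. Finally, the integrand in the corollary is a polynomial in $p$ of degree less than $n$, and is found by interpolation. \qed

\section{Conical solutions and the correlation length exponent}\label{sec:cone}

\subsection{Motivation and definitions}

The discussion preceding the definitions is heuristic and is not used in any proof. Taking symbols in \eqref{eq:key} shows that $Y/z$ is a real series in $X/z^2$ and $1/z$, up to an error $O(z^{-3})$. Similarly, the congruence in (iii) expresses $Y$ as a real series in $X$ and $z$ with explicit poles, up to $O(z^3)$. Locally, the equations thus say that \emph{$X$ and $Y$ are related by a real function, to third order at $z=0$ and at $z=\infty$}.

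At the critical value of $t$, the curve prescribed at $z=1$ has the singularity of exponent $3/2$ that is typical of planar maps. At a rigidity transition, we expect $X$ and $Y$ to be asymptotically homogeneous in a local coordinate $\zeta$ on one side of this singularity, once real affine terms have been removed. On the other side they take the complex conjugate values.

We now give the definitions. Let $\alpha,\beta$ be non-zero complex numbers with $|\arg(\beta/\alpha)|=2h\in(0,\pi)$. Set $\xi=\alpha+\beta z$ for $z>0$, with a continuous choice of argument. We call a complex polynomial $P(z)$ of degree at most two \emph{$\sigma$-balanced} if $\operatorname{Im}(P\xi^{-\sigma})$ is not identically zero and
\[
\operatorname{Im}(P\xi^{-\sigma})=O(z^3)\quad\text{as }z\to0,\qquad
z^{\sigma-2}\operatorname{Im}(P\xi^{-\sigma})=O(z^{-3})\quad\text{as }z\to\infty .
\]
A \textbf{conical solution} of half-angle $h$ is a pair
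\[
Y=\xi\,\zeta,\qquad X=Q(z)\,\zeta^{3/2},
\]
where $Q$ is $3/2$-balanced. Thus $X/Y^{3/2}$ is real to third order at both ends. Consider next a deformation that vanishes at $z=1$,
\[
\delta Y=(1-z)\,a\,\zeta^{\sigma-3/2},\qquad \delta X=(1-z)\,q(z)\,\zeta^{\sigma-1},
\]
where $a\in\mathbb C$ and $q$ is a complex polynomial of degree at most one. It changes $X$, viewed as a function of $Y$, by
\[
\delta X-\frac{3X}{2Y}\,\delta Y=(1-z)\,P\xi^{-\sigma}\,Y^{\sigma-1},\qquad\text{where}\quad P=q\,\xi-\tfrac32aQ .
\]
We call the deformation a \textbf{mode} of exponent $\sigma$ if this $P$ is $\sigma$-balanced.

\subsection{Proof of Theorem \ref{thm:cone}}

Let $\theta\in(-h,h)$ be the argument of $\xi$, measured from the bisector of $\alpha$ and $\beta$. Its distance to the corresponding endpoint is of order $z$ as $z\to0$, and of order $1/z$ as $z\to\infty$. The polynomials $\xi^2$, $\xi\bar\xi$ and $\bar\xi^2$ form a basis of the polynomials in $z$ of degree at most two. Hence
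\[
\operatorname{Im}(P\xi^{-\sigma})=|\xi|^{2-\sigma}F(\theta),
\]
where $F$ ranges over all real combinations of sines and cosines of frequencies $\sigma-2$, $\sigma$ and $\sigma+2$.

So $P$ is balanced if and only if $F\ne0$ and $F$ vanishes to order three at $\pm h$. The vanishing condition means that the even and odd parts of $F$ both vanish to order three at $h$. This is the triharmonic analogue of the classical corner problem for Stokes flow \cite{Moffatt}.

\paragraph{Step 1: The angle.}
Let $\sigma=3/2$. An even $F$ is $\cos(\theta/2)$ times a polynomial of degree at most three in $\cos\theta$, subject to the absence of the frequency $5/2$. Vanishing to order three forces it to be a multiple of
\[
\cos(\theta/2)\,(\cos\theta-\cos h)^3 .
\]
The coefficient of $\cos(5\theta/2)$ in this function is $(1-6\cos h)/8$. In the odd case, $\sin(\theta/2)$ replaces $\cos(\theta/2)$, and the coefficient of $\sin(5\theta/2)$ is $-(1+6\cos h)/8\ne0$. This proves the first claim.

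The solution contains the frequency $7/2$, so $Q$ is not divisible by $\xi$. Therefore every $P$ of degree at most two has the form $q\xi-\frac32aQ$. Modes of exponent $\sigma$ thus exist exactly when $\sigma$-balanced polynomials do.

\paragraph{Step 2: Two determinants.}
From now on $\cos h=1/6$, so that $h=1.40334\ldots$ Suppose first that $\sigma=2$. An even $F$ is a polynomial of degree at most two in $\cos2\theta$. An odd $F$ is $\sin2\theta$ times a polynomial of degree at most one in $\cos2\theta$. Neither can vanish to order three at $h$ unless it is zero.

For the other $\sigma\in[3/2,5/2]$, the three frequencies have distinct non-zero absolute values. A balanced polynomial then exists if and only if the Wronskian at $h$ of the three cosines, or that of the three sines, vanishes. Expanding in exponentials, these Wronskians are
\begin{align*}
&16\sin(\sigma h)\cos^2(\sigma h)-8\sigma^2\sin^2(2h)\sin(\sigma h)-4\sigma\sin(4h)\cos(\sigma h),\\
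-{}&16\sin^2(\sigma h)\cos(\sigma h)+8\sigma^2\sin^2(2h)\cos(\sigma h)-4\sigma\sin(4h)\sin(\sigma h).
\end{align*}
Put $\lambda=17\sqrt{35}$ and $\tau=\pi-\sigma h$. Then $\tau\in[-0.367,\tau_0]$, where $\tau_0=\pi-3h/2=1.0365\ldots$ We have $\sin^2(2h)=35/324$ and $\sin(4h)=-\lambda/162$. The two Wronskians are therefore $2/81$ times
\begin{align*}
\mathcal E&=\sin\tau\,(648\cos^2\tau-35\sigma^2)-\lambda\sigma\cos\tau,\\
\mathcal O&=\sigma^2\cos\tau\,\Big(648\,\frac{\sin^2\tau}{\sigma^2}-35+\lambda\,\frac{\tan\tau}\sigma\Big).
\end{align*}
Note that $\mathcal E$ is the left-hand side of \eqref{eq:root}.

\paragraph{Step 3: Location of the zeros.}
If $\tau\le0$, then $\sin^2\tau<0.13$ and $2.23<\sigma\le2.5$, so $\mathcal E$ and $\mathcal O$ are both negative. For $\tau>0$, the bracket in $\mathcal O$ increases with $\tau$. It vanishes at $\sigma=2$, which has already been excluded, and hence nowhere else.

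It remains to study the function
\[
L(\tau)=\mathcal E/\sin\tau=648\cos^2\tau-35\sigma^2-\lambda\sigma\cot\tau,\qquad 0<\tau\le\tau_0 .
\]
By Step 1, $L(\tau_0)=0$. On $[\pi/4,\tau_0]$ we have $\sigma<1.68$ and $\sin2\tau>0.876$, so
\[
\frac{\mathrm dL}{\mathrm d\tau}=-648\sin2\tau+\frac{70\sigma}h+\frac\lambda h\cot\tau+\frac{\lambda\sigma}{\sin^2\tau}<-567+84+72+338<0 .
\]
Thus $L>0$ on $[\pi/4,\tau_0)$. On $(0,\pi/4]$, each of the three terms of $L$ is concave. For the last one, this is because $\sigma\cot\tau$ is a product of positive, decreasing, convex functions of $\tau$. Since $L\to-\infty$ as $\tau\to0$, the function $L$ has exactly one zero in $(0,\tau_0)$. Finally, $\mathcal E\approx0.19$ at $\sigma=1.915$ and $\mathcal E\approx-0.26$ at $\sigma=1.916$. \qed

\paragraph{Derivation of Conjecture \ref{conj} (heuristic).}
A map with $n$ edges has boundary lengths of order $\sqrt n$, which corresponds to $\zeta\approx n^{-1/2}$. Relative to the conical solution, a mode of amplitude $p-p_c$ has size $(p-p_c)\zeta^{\sigma_*-5/2}$. It becomes of order one when
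\[
|p-p_c|\approx n^{-(1-\delta)},\qquad\text{where}\quad\delta=\frac{2\sigma_*-1}4 .
\]
For pure gravity, the KPZ relation turns the exponent $\delta$ into the Euclidean scaling dimension $2\delta(2\delta+1)/3=(4\sigma_*^2-1)/12$. Equating this with $2-1/\nu$ gives the stated value. For comparison, the exponent $\nu=4/3$ of ordinary percolation corresponds to $\sigma=2$ in the same formula.

\begin{thebibliography}{99}\small
\bibitem{Barre} J. Barr\'e. Hierarchical models of rigidity percolation. \emph{Phys. Rev. E} 80 (2009).
\bibitem{BBG} G. Borot, J. Bouttier and E. Guitter. A recursive approach to the $O(n)$ model on random maps via nested loops. \emph{J. Phys. A} 45 (2012).
\bibitem{BG} J. Bouttier and E. Guitter. On irreducible maps and slices. \emph{Combin. Probab. Comput.} 23 (2014).
\bibitem{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber. Planar diagrams. \emph{Comm. Math. Phys.} 59 (1978).
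\bibitem{Duplantier} B. Duplantier. Random walks and quantum gravity in two dimensions. \emph{Phys. Rev. Lett.} 81 (1998).
\bibitem{DJTM} P. M. Duxbury, D. J. Jacobs, M. F. Thorpe and C. Moukarzel. Floppy modes and the free energy: rigidity and connectivity percolation on Bethe lattices. \emph{Phys. Rev. E} 59 (1999).
\bibitem{EM} W. G. Ellenbroek and X. Mao. Rigidity percolation on the square lattice. \emph{EPL} 96 (2011).
\bibitem{HH} J. W. Helton and R. E. Howe. Integral operators: commutators, traces, index and homology. In \emph{Lecture Notes in Math.} 345, Springer, 1973.
\bibitem{Holroyd} A. E. Holroyd. Existence and uniqueness of infinite components in generic rigidity percolation. \emph{Ann. Appl. Probab.} 8 (1998).
\bibitem{JT} D. J. Jacobs and M. F. Thorpe. Generic rigidity percolation: the pebble game. \emph{Phys. Rev. Lett.} 75 (1995).
\bibitem{JB} N. Javerzat and M. Bouzid. Evidences of conformal invariance in 2D rigidity percolation. arXiv:2210.06271.
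\bibitem{JN} N. Javerzat and D. Notarmuzi. A fast algorithm for 2D rigidity percolation. arXiv:2507.00741.
\bibitem{KMT} S. P. Kasiviswanathan, C. Moore and L. Theran. The rigidity transition in random graphs. In \emph{Proc. SODA}, 2011.
\bibitem{Kazakov} V. A. Kazakov. Percolation on a fractal with the statistics of planar Feynman graphs: exact solution. \emph{Mod. Phys. Lett. A} 4 (1989).
\bibitem{KPZ} V. G. Knizhnik, A. M. Polyakov and A. B. Zamolodchikov. Fractal structure of 2d-quantum gravity. \emph{Mod. Phys. Lett. A} 3 (1988).
\bibitem{Laman} G. Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.} 4 (1970).
\bibitem{LY} L. Lov\'asz and Y. Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).
\bibitem{Lu} M. Lu, Y. Song, Q. Shi, M. Li and Y. Deng. High-precision dynamic Monte Carlo study of rigidity percolation. arXiv:2601.21399.
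\bibitem{Moffatt} H. K. Moffatt. Viscous and resistive eddies near a sharp corner. \emph{J. Fluid Mech.} 18 (1964).
\bibitem{Moukarzel} C. Moukarzel. An efficient algorithm for testing the generic rigidity of graphs in the plane. \emph{J. Phys. A} 29 (1996).
\bibitem{MD} C. Moukarzel and P. M. Duxbury. Comparison of rigidity and connectivity percolation in two dimensions. \emph{Phys. Rev. E} 59 (1999).
\bibitem{Peled} Y. Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.
\bibitem{ST} R. B. Stinchcombe and M. F. Thorpe. Renormalization group treatment of rigidity percolation. arXiv:1107.4982.
\bibitem{Tate} J. Tate. Residues of differentials on curves. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 1 (1968).
\bibitem{Tutte} W. T. Tutte. On the enumeration of planar maps. \emph{Bull. Amer. Math. Soc.} 74 (1968).
\bibitem{Voiculescu} D. Voiculescu. Addition of certain non-commuting random variables. \emph{J. Funct. Anal.} 66 (1986).
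\end{thebibliography}

\end{document}
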